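\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{cite}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newenvironment{Proof}[1][Proof.]{\begin{proof}[\upshape\bfseries #1]}{\end{proof}}

\newcommand{\kk}{\Bbbk}
\newcommand{\NB}{\mathrm{noncom\text{-}Bicom}}
\newcommand{\AsS}{\mathrm{As}(S)}
\newcommand{\Tt}{\widetilde T}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\ext}[1]{\langle #1\rangle}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\allowdisplaybreaks[1]

\title[Special identities by reduced words]{A short proof of the classification of special identities of nonsymmetric bicommutative operations}
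\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonsymmetric operad, bicommutative algebra, special identity, word problem}
\subjclass[2020]{17A30, 17A50, 16R10}

\begin{document}
\begin{abstract}
Let $S$ be a linear operator on an associative algebra such that $aS(S(b)c)=S(aS(b))c$. Sartayev and Ydyrys found a minimal generating set for the special identities of the operations $aS(b)$ and $S(a)b$. It has $1,4,7,6$ elements in arities $4,5,6,7$ and $n-2$ elements in each arity $n\geq8$. We prove this theorem, over any field, by one induction on the arity, which also decides when two monomials have the same image. The argument needs neither a basis of the nonsymmetric bicommutative operad, nor a classification of the identities of a single operation, nor computer calculations.
\end{abstract}
\maketitle

\section{Introduction}

A linear operator $S$ on an associative algebra defines two products, $a\prec b=aS(b)$ and $a\succ b=S(a)b$. They satisfy the noncommutative Novikov identities when $S$ is a derivation \cite{SK}, and the dendriform identities when $S$ is a Rota--Baxter operator of weight zero \cite{Aguiar,Loday}. Mashurov and Sartayev \cite{MS} considered operators with
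\[
aS(S(b)c)=S(aS(b))c.
\]
In that case the two products obey the relations
\begin{equation}\label{NB}
a\succ(b\prec c)=(a\succ b)\prec c,\qquad
a\prec(b\succ c)=(a\prec b)\succ c
\end{equation}
of the nonsymmetric bicommutative operad. This gives a morphism $\phi\colon\NB\to\AsS$ to the operad of associative algebras with such an operator, and it was asked in \cite{MS} whether $\phi$ is an embedding.

Sartayev and Ydyrys \cite{SY} showed that the kernel is not even finitely generated. Let $K_n$ be its component of arity $n$, let $D_n\subseteq K_n$ be spanned by the consequences of $K_1,\dots,K_{n-1}$, and put $Q_n=K_n/D_n$. Their main theorem gives an explicit basis of every $Q_n$. For $n\geq8$ it consists of the $n-2$ identities
\[
F_{n-2},\ \rho F_{n-2},\ G_{n-3},\ \rho G_{n-3},\ J_{n-4},\ \rho J_{n-4},\
H_{p,n-p-1}\quad(4\leq p\leq n-5),
\]
recalled in Section~\ref{sec:prelim}, and there are eighteen more in arities $4$ to $7$. The proof in \cite{SY}, the only one known to us, constructs a basis of $\NB$ and parametrizes it by degree vectors. It then classifies the identities of $\succ$ alone, and reduces the general case to this classification and to one further family of monomials. Arities $4$ to $7$ are settled by computer.

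We give a shorter proof of the whole statement, small arities included. The \emph{type} of a monomial is the binary sequence recording which variables are by themselves arguments of $S$. Certain blocks at the two ends of a monomial can never be changed, and a monomial without such blocks is \emph{reduced}. We prove by induction on the arity that two reduced monomials of the same type have the same image, unless the type belongs to a short explicit list. With this as the induction hypothesis, a reduced factor can be replaced by any convenient monomial of its type, and no chain of identities between the two has to be found. The upper bound then comes from two steps: we move the first variable to the root, and we compare the possible cofactors (Lemmas~\ref{lem:root} and~\ref{lem:cofactor}). Up to reflection, only the types $1001$, $001^k01$, $0001^k$ and $001^k00$ remain. For each of them a direct count gives the generators and their independence together.

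Several ingredients come from \cite{SY}: the identities themselves, regular words, the invariance of the type (the singleton set in \cite{SY}), the contraction of rigid end blocks, the vanishing of the kernel on the types that we call thin, and the use of one-step consequences to prove independence. Lemma~\ref{lem:switch} is a variant of the identities used there to check validity, and Propositions~\ref{prop:G}--\ref{prop:corner} adapt the independence arguments and the description of the four-singleton corner given there. Everything we need is proved below. The spanning tree criterion of Lemma~\ref{lem:forest} is familiar from minimal Markov bases \cite{TA}. The auxiliary theorem of \cite{SY} on the single operation $\succ$ is neither used nor reproved.

\section{Preliminaries and the identities}\label{sec:prelim}

Throughout, $\kk$ is an arbitrary field, algebras have no unit, and operads are nonsymmetric.

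\medskip
\noindent\textbf{Bracket words.}

The variables of a multilinear operated word always appear in their natural order, so we drop their names. We write $1$ for a variable and $[u]$ for $S(u)$, and we always abbreviate $[1]$ to $0$. For example, $S(x_1)S(S(x_2)x_3)x_4$ becomes $0[01]1$. The symbols $0$ and $1$ are the \emph{letters} of the word, their number is its \emph{length}, and their sequence is its \emph{type}. A letter is \emph{interior} if it is neither the first nor the last. A \emph{bracket} is a factor $[u]$; zeros count as brackets.

Let $\sim$ be the congruence generated by the moves
\begin{equation}\label{R}
A[[B]C]\longleftrightarrow[A[B]]C,\qquad A,B,C\text{ nonempty}.
\end{equation}
We call congruent words \emph{equivalent}. The classes of $\sim$ form a basis of $\AsS$. In \eqref{R}, the bracket $[B]$ is the \emph{pivot}, and the other displayed bracket is the \emph{moving} one. The moving bracket has at least two letters on both sides of \eqref{R}, so equivalent words have the same type. The reflection $\rho$, which reads a word backwards, preserves $\sim$.

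A word is \emph{regular} if it is built from $1$ by the operations
\[
u\prec v=u[v],\qquad u\succ v=[u]v.
\]
The symbols $\prec,\succ$ will be applied to regular words only. The regular words are exactly the words
\begin{equation}\label{regular}
[u_1]\cdots[u_p]\,1\,[v_1]\cdots[v_q],\qquad p,q\geq0,
\end{equation}
with all $u_i,v_j$ regular. The displayed $1$ is the \emph{center}. Every regular word other than $1$ contains both letters.

A monomial with image \eqref{regular} arises from the center by $p$ left multiplications with $\succ$ and $q$ right multiplications with $\prec$, interleaved in some order. The first relation in \eqref{NB} says that the interleaving does not matter. By induction, the regular words form a basis of the operad defined by that relation alone, which is the operad of L-algebras \cite{Leroux}. Thus $\NB$ is the span of the regular words modulo the consequences of $1[01]=[10]1$. These two words are the only distinct regular words of length at most three with a common type. Hence $K_1=K_2=K_3=0$.

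\medskip
\noindent\textbf{Consequences of smaller arity.}

An \emph{insertion} replaces one letter of a regular word according to one of the rules
\[
1\to01,\qquad1\to10,\qquad0\to[01],\qquad0\to[10].
\]
The two new letters form a \emph{cherry}, that is, a pair of different adjacent letters with no sign $[$ or $]$ between them. Conversely, every cherry of a regular word can be \emph{contracted}: it comes from a unique insertion into a regular word. The \emph{extensions} of a regular word $u$ are $0u$, $1[u]$, $u0$ and $[u]1$. Insertions and extensions preserve $\sim$, and every operadic composition with monomials is a sequence of them.

Let $n\geq4$. An \emph{elementary pair} is obtained by applying the same insertion or extension to two equivalent regular words of length $n-1$. Let $\equiv$ be the equivalence relation on regular words of length $n$ generated by the elementary pairs. It refines $\sim$ and is preserved by $\rho$. If we apply an equivalence between regular words of length less than $n$, with any regular arguments and to any submonomial, we stay in the same $\equiv$-class. In particular, this holds for the second relation in \eqref{NB}.

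\begin{lemma}\label{lem:forest}
Let $n\geq4$, and let $\Gcal$ be a set of identities $u=u'$ between equivalent regular words of length $n$. Regard them as edges joining $\equiv$-classes. If these edges form a spanning tree on the $\equiv$-classes inside each $\sim$-class, then $\Gcal$ gives a basis of $Q_n$.
\end{lemma}
\begin{Proof}
In the span of the regular words, the preimage of $K_n$ is spanned by the differences $u-u'$ with $u\sim u'$, and that of $D_n$ by the differences with $u\equiv u'$. So $Q_n$ is the space of linear combinations of $\equiv$-classes whose coefficients add up to zero in each $\sim$-class. The edges of spanning trees form a basis of this space.
\end{Proof}

\noindent\textbf{The identities and their validity.}

Put $e(u)=[u]1=u\succ1$, and define
\[
L_r=e^{r-1}(1)\quad(r\geq1),\qquad
T_j=e^{j-4}(0[01]1),\quad\Tt_j=\rho T_j\quad(j\geq4).
\]
Thus $\Tt_4=1[10]0$ and $\Tt_{j+1}=1[\Tt_j]$. With each $x$ standing for the next variable, the identities of \cite{SY} are
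\begin{align*}
F_r&:\ x\succ(x\succ L_r)=x\succ e^{r-2}(x\succ(x\succ x)),\quad r\geq3,\\
G_r&:\ x\succ(L_r\succ(x\succ x))=T_{r+1}\succ(x\succ x),\quad r\geq3,\\
J_r&:\ (x\succ(x\succ x))\prec(x\prec\Tt_r)=T_4\prec\Tt_r,\quad r\geq4,\\
H_{p,q}&:\ T_p\prec(x\prec\Tt_q)=(T_p\succ x)\prec\Tt_q,\quad p,q\geq4,\\
\chi_4&:\ (x\prec x)\succ(x\succ x)=((x\prec x)\prec x)\succ x,\\
\chi_5&:\ (x\succ(x\succ x))\prec(x\succ x)=x\succ((x\succ x)\succ(x\succ x)),\\
\chi_6&:\ ((x\succ(x\succ x))\prec(x\prec x))\prec x=(T_4\prec x)\prec x,\\
\chi_7&:\ (x\succ(x\succ x))\prec\Tt_4=(T_4\prec(x\prec x))\prec x,\\
\kappa_6&:\ (x\succ T_4)\succ x=x\succ(x\succ L_4).
\end{align*}
The last one is called $K_6$ in \cite{SY}. As bracket words they read
\begin{align*}
F_r&:\ 00L_r=0\,e^{r-2}(001),&\chi_4&:\ [10]01=[100]1,\\
G_r&:\ 0[L_r]01=[T_{r+1}]01,&\chi_5&:\ 001[01]=0[01]01,\\
J_r&:\ 001[\Tt_{r+1}]=0[01]\Tt_{r+1},&\chi_6&:\ 001[10]0=0[01]100,\\
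H_{p,q}&:\ T_p[\Tt_{q+1}]=[T_p]\Tt_{q+1},&\kappa_6&:\ [0T_4]1=00L_4.
\end{align*}
The bracket form of $J_r$ also makes sense for $r=3$, and $J_3=\chi_7$.

\begin{lemma}\label{lem:switch}
Suppose that $u\sim A[B]$ and $v\sim[C]D$ with $A,B,C,D$ nonempty. Then $[u]yv\sim uy[v]$ for every word $y$, possibly empty.
\end{lemma}
\begin{Proof}
Two moves give $[A[B]]y[C]D\sim A[[B]y[C]]D\sim A[B]y[[C]D]$.
\end{Proof}

\begin{lemma}\label{lem:valid}
The identities $F_r$, $J_r$, $H_{p,q}$, $\chi_4,\dots,\chi_7$ and $\kappa_6$ hold in $\AsS$. Moreover,
\begin{equation}\label{switch}
[10]01\sim10[01],\qquad[T_j]01\sim T_j[01]\quad(j\geq4).
\end{equation}
\end{lemma}
\begin{Proof}
We have $T_4\sim[00]11\sim0[011]$, and
\begin{equation}\label{e}
e(A[B])\sim A[e(B)].
\end{equation}
So every $T_j$ can serve as $u$ in Lemma~\ref{lem:switch}, and every $\Tt_j$ can serve as $v$. This gives $H_{p,q}$ and \eqref{switch}. Since $10[01]\sim[100]1$, it also gives $\chi_4$.

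For any $v$ as in Lemma~\ref{lem:switch}, we have $001[v]\sim[00]1v\sim0[01]v$. This proves $\chi_5$ and $J_r$ for $r\geq3$. Next, $00[01]\sim[00]01\sim0[001]$. Apply $e^{r-3}$ to the two ends of this chain, use \eqref{e}, and append the letter $1$; the result is $F_r$. Finally, $\chi_6$ and $\kappa_6$ follow from
\begin{gather*}
001[10]0\sim0011[00]\sim[00]1100\sim0[01]100,\\
{[0T_4]1}\sim00[[011]1]\sim0[T_4]1\sim[00][01]11\sim00[[01]1]1.\qedhere
\end{gather*}
\end{Proof}

The validity of $G_r$ will come out of Proposition~\ref{prop:G}.

\section{Reduced words and thin types}

\noindent\textbf{Heads and tails.}

\begin{definition}
A \emph{head} of a word is a bracket $[0^a1]$, $a\geq1$, containing its first letter. A \emph{tail} is a bracket $[10^a]$, $a\geq1$, containing its last letter. A regular word is \emph{reduced} if it has neither a head nor a tail, and \emph{solitary} if no other regular word is equivalent to it.
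\end{definition}

\begin{lemma}\label{lem:head}
Suppose that $u\sim u'$ and that $u$ has a head. Then $u'$ has the same head, and the words $\bar u,\bar u'$ obtained by replacing it with $0$ are equivalent. The same holds for tails.
\end{lemma}
\begin{Proof}
Consider a single move. The head is not the moving bracket, since the latter is preceded by a letter on the left side of \eqref{R}, and its content ends with a bracket on the right side. The move does not take place inside the head, where all brackets are zeros. Hence the head lies in $A$ or is disjoint from the rewritten factor. It is therefore unchanged, and the same move takes $\bar u$ to $\bar u'$.
\end{Proof}

If $u$ is regular, then so is $\bar u$, and $u$ is recovered by substituting $0^a1$ for the first variable of $\bar u$. We obtain three consequences. A regular word equivalent to a reduced word is reduced. If $\bar u$ is solitary, then so is $u$. Finally, for regular words of length at least four,
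\begin{equation}\label{nonreduced}
u\sim u'\text{ and $u$ is not reduced}\quad\Longrightarrow\quad u\equiv u'.
\end{equation}

For a type $w=0^{a_1}10^{a_2}1\cdots0^{a_m}10^b$ with $a_1\geq1$ and $m\geq1$, put
\[
N(w)=[\cdots[[0^{a_1}1]0^{a_2}1]\cdots]0^{a_m}10^b.
\]
This is a regular word of type $w$ without a tail. For $m=1$ it is $w$ itself, the only regular word of this type. For $m\geq2$ it has a head, and replacing the head with $0$ gives a word of the same form. So every $N(w)$ is solitary.

\begin{lemma}\label{lem:exist}
\textup{(a)} An insertion into a word without a head can produce a head only if it is applied to the first letter and that letter is $0$. The reflected statement holds for tails.

\textup{(b)} Every binary sequence which contains a one and an interior zero is the type of a reduced word.
\end{lemma}
\begin{Proof}
(a) The new cherry must lie in the new head $[0^a1]$. If $a\geq2$, the original word had the head $[0^{a-1}1]$. If $a=1$, the insertion was $0\to[01]$ at the first letter.

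(b) Use induction on the number of ones. A sequence with a single one is itself a reduced word, and $[10^j]1$ is a reduced word of type $10^j1$. Any other sequence has an interior one, hence an interior one next to an interior zero. Delete that one, take a reduced word of the resulting type, and restore the one by an insertion at the zero. The result is reduced by (a).
\end{Proof}

\noindent\textbf{Types with one block of ones.}

Let $u\neq1$ be a regular word of type $0^a1^k0^b$. Its $i$th one is the center of a subword $u_i$ which is either $u$ or the content of a bracket. Let $u=u_c$. For $i<c$, the word $u_i$ lies to the left of the $c$th one and contains a zero. So it contains the $a$th zero and the first $i$ ones. Together with the reflected argument, this shows that
\[
u_1\subset\dots\subset u_c\supset\dots\supset u_k,
\]
that $c=1$ if $a=0$, and that $c=k$ if $b=0$.

A zero has \emph{level} $i$ if $u_i$ is the smallest of these subwords containing it. The word $u$ is determined by $c$ and the levels. From left to right, the levels of the initial zeros form an arbitrary nonincreasing sequence in $\{1,\dots,c\}$ ending with $1$. Those of the final zeros form an arbitrary nonincreasing sequence in $\{c,\dots,k\}$ beginning with $k$. There is a head exactly when $c>1$ and the first zero has level $1$, and a tail exactly when $c<k$ and the last zero has level $k$. In particular,
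\begin{equation}\label{forced}
\text{a regular word of type $w=01^k$ or $w=01^k0$ with no tail is $N(w)$.}
\end{equation}

\begin{definition}
A type is \emph{thin} if it is $0^a1^k0^b$ with $a,b\leq2$ and $a+b\leq3$.
\end{definition}

Note that a type is not thin if it has two interior zeros, or if it has a zero lying between two ones.

\begin{lemma}\label{lem:thin}
Every regular word of thin type is solitary.
\end{lemma}
\begin{Proof}
Replacing a head or a tail with $0$ keeps the type thin. By induction and Lemma~\ref{lem:head}, it suffices to separate the reduced words of a thin type $0^a1^k0^b$. After a reflection we have $b\leq1$, and then $c=k$. For $a\leq1$ there is at most one such word. For $a=2$ the word $u$ is determined by the level $i$ of its first zero, and we show that $i$ depends only on the class of $u$.

Let $B_0$ be the second zero, and put $B_j=[u_j]$ for $1\leq j<k$. Apart from zeros at the two ends, the brackets of $u$ form the chain $B_0\subset\dots\subset B_{k-1}$. Consider a move in any word with this property. The pivot contains neither end letter, so it is some $B_{j-1}$. Then the moving bracket is $B_j$, the factor $A$ consists of the first letter, and the brackets still form such a chain after the move.

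For $1\leq j<k$, let $\varepsilon_j$ be the position of the last letter of $B_j$ if $B_j$ contains the first letter of the word, and the position of the last letter of $B_{j-1}$ otherwise. By \eqref{R}, moving $B_j$ does not change $\varepsilon_j$. It does not change $\varepsilon_{j+1}$ either, because $B_{j+1}$ contains $A$. Thus all $\varepsilon_j$ are invariant. In $u$ we have $\varepsilon_j=j+1$ for $j<i$ and $\varepsilon_j=j+2$ for $j\geq i$, so these numbers determine $i$.
\end{Proof}

\section{The inductive step}\label{sec:upper}

We shall prove the following statement for all $n$:
\begin{equation}\tag{$P_n$}
\text{reduced words of length $n$ with the same non-thin type are equivalent.}
\end{equation}
It holds for $n\leq3$, where the only non-thin type of a regular word is $101$. From here through Proposition~\ref{prop:corner}, we fix $n\geq4$ and assume $(P_m)$ for all $m<n$.

Call a type $w=w_1\cdots w_n$ \emph{oriented} if either $w_1<w_n$, or $w_1=w_n$ and $w_2\geq w_{n-1}$. Every type or its reflection is oriented. Call $w$ \emph{ordinary} if it is oriented, is not thin, and is none of
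\[
1001,\qquad0001^k\quad(k\geq2),\qquad001^k00\quad(k\geq2).
\]

\noindent\textbf{Moving the first variable to the root.}

\begin{lemma}\label{lem:factor}
Let $U\neq1$ be a reduced word of length less than $n$ which is not equivalent to any product $A\prec B$. Then $U$ has type $0^a1^b$. If $a\geq3$, then $U$ is equivalent to the result of an insertion $1\to01$ into a reduced word $U'$ of type $0^{a-1}1^b$.
\end{lemma}
\begin{Proof}
The word $U$ ends with its center, so its type is $0^a1t$, where $a\geq0$ and $t$ is empty or ends with $1$. Suppose that $t$ contains a zero. Then there is a regular word $W$ of type $t$: take $N(t)$ if $t$ begins with $0$, and use Lemma~\ref{lem:exist}(b) otherwise. The word $0^a1[W]=(0^a1)\prec W$ is reduced and has the same non-thin type as $U$. By the induction hypothesis it is equivalent to $U$, a contradiction.

For $a\geq3$, Lemma~\ref{lem:exist} provides $U'$ and shows that the insertion $1\to01$ at its first one gives a reduced word. This word is equivalent to $U$ by the induction hypothesis.
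\end{Proof}

\begin{lemma}\label{lem:root}
Let $u$ be a reduced word of length $n$ and ordinary type $w$. Then $u\equiv0V$ or $u\equiv1[V]$ for some regular $V$, or else $n\geq6$ and $u\equiv[T_{n-2}]01$.
\end{lemma}
\begin{Proof}
In the $\equiv$-class of $u$ choose a product $U\prec V$ or $U\succ V$ with $U$ as short as possible. If $U=1$, we are done, so assume $U\neq1$. By \eqref{NB} and minimality, $U$ is not equivalent to any $A\succ B$ in the first case, and not equivalent to any $A\prec B$ in the second.

Suppose that the product is $U\prec V$. Then $U=A\prec B$ begins with its center, so $w_1=1$ and hence $w_n=1$. Thus $V\neq1$, and the last letter of $V$ is $1$. Any such regular word is equivalent to a product $C\succ D$. Indeed, if $V=V_1\prec V_2$, then $V_2$ has the same two properties, so $V_2\sim C'\succ D$ by induction and $V\sim(V_1\prec C')\succ D$. We get $u\equiv(A\prec B)\prec(C\succ D)$. Here $n\geq5$ because $w\neq1001$. So the first equivalence in \eqref{switch} may be used, and
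\[
u\equiv(A\prec B)\succ(C\succ D)\equiv A\prec(B\succ(C\succ D)).
\]
This contradicts the choice of $U$.

Hence the product is $U\succ V=[U]V$. As this word is reduced, $U$ has no head and $V$ has no tail. Since $U$ ends with its center, it is reduced, and its type is $0^a1^b$ by Lemma~\ref{lem:factor}. We have $b\geq2$ because $[U]$ is not a head, and then $a\geq2$ by \eqref{forced}.

Let $u'$ be a reduced word of length less than $n$ whose type is not thin and begins with $00$. Write this type as $0s$. Then $u'\sim0N(s)$ by the induction hypothesis, and insertions away from the first letter turn $0N(s)$ into a word $0W$. So, by minimality, such insertions cannot turn $u'$ into a word of the $\equiv$-class of $u$. In each of the following cases we contradict this by exhibiting $u'$.
\begin{enumerate}
\item If $a\geq4$, take $u'=[U']V$ with $U'$ from Lemma~\ref{lem:factor}.
\item If $a=3$, then $V\neq1$ because $w$ is ordinary. Take $u'=[U]1$.
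\item Suppose that $a=2$ and that $V$ is not equivalent to any $C\succ D$. Since $w$ is not thin, $V\neq1$. The word $V$ begins with its center, so it is reduced. By the reflection of Lemma~\ref{lem:factor}, its type is $1^c0^d$. Then $w=001^{b+c}0^d$, and $d\geq3$ because $w$ is ordinary. The same lemma gives a reduced word $V'$ of type $1^c0^{d-1}$. Take $u'=[U]V'$.
\item If $a=2$ and $V\sim C\succ D$, but $V\neq01$, take $u'=[U]01$.
\item Suppose that $a=2$, that $V=01$, and that the first zero of $U$ has level at least $3$. Contracting the cherry of $U$ gives a word $U'$ of type $001^{b-1}$ whose first zero has level at least $2$. Take $u'=[U']01$.
\end{enumerate}
Since $U$ has no head, the only remaining case is that $a=2$, $V=01$, and the first zero of $U$ has level $2$. Then $U=T_{n-2}$.
\end{Proof}

\noindent\textbf{Comparing the cofactors.}

\begin{lemma}\label{lem:cofactor}
Let $w\neq00101$ be an ordinary type of length $n$. Then all reduced words of type $w$ of the form $0V$ or $1[V]$ lie in one $\equiv$-class.
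\end{lemma}
\begin{Proof}
Write $w=w_1v$. Put $\ext V=0V$ if $w_1=0$, and $\ext V=1[V]$ if $w_1=1$. Recall that $w_1=1$ implies $w_n=1$. Therefore, for a regular word $V\neq1$ with last letter $w_n$, the word $\ext V$ is reduced exactly when $V$ has no tail. We must compare the words $\ext V$, where $V$ has type $v$ and no tail. Of course, $V\sim V^*$ implies $\ext V\equiv\ext{V^*}$.

If $v$ begins with $1$, then every such $V$ is reduced. Moreover, $v$ is not thin, as otherwise $w$ would be $01^k0$ or $01^k00$. So the induction hypothesis applies. If $v$ contains a single one, then $V$ is unique. We may thus assume that $v=0^a1t$, where $a\geq1$ and $t$ contains a one.

Suppose that $V$ has a head. Replacing it with $0$ gives a word $\bar V$ of type $0t$ without a tail. If $w_10t$ is not thin, then $\ext{\bar V}\sim\ext{N(0t)}$ by the induction hypothesis. If it is thin, then $t$ is $1^k$ or $1^k0$, and $\bar V=N(0t)$ by \eqref{forced}. In both cases, restoring the head gives $\ext V\equiv\ext{N(v)}$.

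Now suppose that there is a reduced word of type $v$. By \eqref{forced}, $v$ has an interior zero. We claim that if it has only one, then
\begin{equation}\label{onezero}
v=01^p01^q,\qquad p,q\geq1.
\end{equation}
Indeed, $w$ is oriented and $w_2=0$, so $w_1=w_n$ implies $w_{n-1}=0$. If $v$ ended with $0$, we would thus have $w=001^p00$ with $p\geq2$, which is not ordinary. So $v=01^p01^q$ with $q\geq1$ and $p+q\geq2$. For $p=0$ we would have $w=0001^q$ or $w=1001^q$ with $q\geq2$, and neither is ordinary. This proves the claim.

In particular, $v$ is not thin, so its reduced words are all equivalent. It remains to find one reduced $V$, and one $V^*$ with a head and no tail, both of type $v$, such that $\ext V\equiv\ext{V^*}$. If $v=0101$, then $w=10101$, and \eqref{NB} and \eqref{switch} give
\[
1[01[01]]\equiv[10]1[01]\equiv1[01][01]\equiv[1[01]]01\equiv1[[01]01].
\]
Otherwise, we form a type $v'$ by deleting a letter of $v$, and specify an insertion which restores that letter.
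\begin{enumerate}
\item If $v$ has one interior zero, then $p+q\geq3$ in \eqref{onezero}. Delete a one next to this zero so that both exponents stay positive. Restore it by an insertion at the zero.
\item If $v$ has several interior zeros and one of them is directly followed by $1$, delete that zero. Restore it by $1\to01$.
\item In the remaining case $v=01^k0^b$ with $k\geq2$ and $b\geq3$. Delete the zero after the last one. Restore it by $1\to10$.
\end{enumerate}
In each case $v'$ has the same end letters as $v$, at least two ones, and an interior zero. Choose a reduced word $V'$ of type $v'$ by Lemma~\ref{lem:exist}(b). The type $w_1v'$ has two interior zeros, so $\ext{V'}\sim\ext{N(v')}$ by the induction hypothesis. Apply the specified insertion to $V'$ and $N(v')$, and call the results $V$ and $V^*$. Then $\ext V\equiv\ext{V^*}$. By Lemma~\ref{lem:exist}(a), $V$ is reduced and $V^*$ has no tail. The insertion either misses the head of $N(v')$ or adds a zero before its one, so $V^*$ has a head.
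\end{Proof}

\section{The exceptional types and the main theorem}

By Lemmas~\ref{lem:root} and~\ref{lem:cofactor}, the reduced words of an oriented non-thin type lie in one $\equiv$-class, unless the type is one of
\begin{equation}\label{exceptional}
1001,\qquad001^k01\ \ (k\geq1),\qquad0001^k\ \ (k\geq2),\qquad001^k00\ \ (k\geq2).
\end{equation}
We now find the $\equiv$-classes of reduced words of these types, still in length $n$ and under the induction hypothesis. To list the elementary pairs containing a word, we contract one of its cherries or undo an extension. Whenever the shorter word is solitary, the two members of the pair coincide.

\begin{proposition}\label{prop:chi}
The reduced words of type $1001$ form two $\equiv$-classes, joined by $\chi_4$.
\end{proposition}
\begin{Proof}
The regular words of this type are $[10]01\equiv1[001]$ and $[100]1\equiv10[01]$. In length four, $\equiv$ comes from \eqref{NB}, which preserves the number of operations $\prec$. This number is one for the first pair and two for the second.
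\end{Proof}

\begin{proposition}\label{prop:G}
The reduced words of type $001^k01$ form two $\equiv$-classes. For $k=1$ they are joined by $\chi_5$. For $k\geq2$ they are joined by $G_{k+1}$, and this identity holds in $\AsS$.
\end{proposition}
\begin{Proof}
Put $g_1=0[01]01$, and $g_k=[T_{k+2}]01$ for $k\geq2$. There is at most one class besides that of $g_k$. For $k\geq2$ this follows from Lemmas~\ref{lem:root} and~\ref{lem:cofactor}. For $k=1$, Lemma~\ref{lem:root} leaves the words $0V$ with $V$ of type $0101$. Such a $V$ is either $[01]01$ or reduced, and the reduced ones are equivalent by the induction hypothesis.

The word $g_k$ has two cherries, whose contractions are $N(001^{k-1}01)$ and the word $T_{k+3}$ of thin type. It is an extension only for $k=1$, when $g_1=0N(0101)$. All these shorter words are solitary, so $g_k$ is alone in its $\equiv$-class.

The right side of $\chi_5$, respectively of $G_{k+1}$, is $g_k$. The left side is a different reduced word of the same type, so it lies in the second class. For $k\geq2$ the word $T_{k+2}[01]$ lies in the second class for the same reason, and it is equivalent to $g_k$ by \eqref{switch}. Hence $G_{k+1}$ holds.
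\end{Proof}

\begin{proposition}\label{prop:F}
For $k=2$ and for $k\geq4$, the reduced words of type $0001^k$ form two $\equiv$-classes, joined by $F_{k+1}$. For $k=3$ they form three classes, on which $F_4$ and $\kappa_6$ form a spanning tree.
\end{proposition}
\begin{Proof}
Denote a regular word of this type by the levels $(i,j)$ of its first two zeros, so that $k\geq i\geq j\geq1$. It is reduced exactly when $i\geq2$, which we assume.

There is one cherry. If $j=1$, its contraction has thin type. If $j\geq2$, the contraction is the word $(i-1,j-1)$ of type $0001^{k-1}$. This is the solitary word $N(0001^{k-1})$ for $i=2$, and it is reduced for $i\geq3$. As for extensions, if $i=k$, the word is $0V$ with $V$ of thin type. If $i<k$, it is $[V]1$ with $V$ reduced of type $0001^{k-1}$. By the induction hypothesis, two distinct reduced words therefore form an elementary pair exactly when both lie in $\Acal$ or both lie in $\Bcal$, where
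\[
\Acal=\{(i,j):i\geq3,\ j\geq2\},\qquad\Bcal=\{(i,j):2\leq i<k\}.
\]
For $k=2$ the classes are $\{(2,2)\}$ and $\{(2,1)\}$. For $k=3$ they are $\Acal$, $\Bcal$ and $\{(3,1)\}$. For $k\geq4$ we have $(3,2)\in\Acal\cap\Bcal$, and the classes are $\Acal\cup\Bcal$ and $\{(k,1)\}$. It remains to observe that $F_{k+1}$ joins $(k,k)$ to $(k,1)$, and that for $k=3$ the identity $\kappa_6$ joins $(2,2)$ to $(3,3)$.
\end{Proof}

\begin{proposition}\label{prop:corner}
The reduced words of type $001100$ form two $\equiv$-classes, joined by $\chi_6$. For $k\geq3$, the identities $J_k$, $\rho J_k$ and $H_{p,k+3-p}$, $4\leq p\leq k-1$, form a spanning tree on the $\equiv$-classes of reduced words of type $001^k00$.
\end{proposition}
\begin{Proof}
Denote a regular word of type $001^k00$ by $(i,c,j)$, where its center is the $c$th one and $i,j$ are the levels of its first and last zeros. Thus $1\leq i\leq c\leq j\leq k$. The word is reduced unless $i=1<c$ or $c<j=k$.

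Let $(i,c,j)$ be reduced. It can be an extension only of a word of thin type. It has two cherries, one at each end of the block of ones. Contract the left one. For $i=1$ the result has thin type. For $i\geq2$ it is the word $(i-1,c-1,j-1)$ of type $001^{k-1}00$, which has no tail. This word has a head exactly when $i=2<c$. In that case it is solitary, because replacing the head with $0$ gives a thin type. The right cherry is treated by reflection. By the induction hypothesis, two distinct reduced words form an elementary pair exactly when both lie in $\Acal$ or both lie in $\Bcal$, where
\begin{align*}
\Acal&=\{(i,c,j)\text{ reduced}:\ i\geq3\text{ or }i=c=2\},\\
\Bcal&=\{(i,c,j)\text{ reduced}:\ j\leq k-2\text{ or }j=c=k-1\}.
\end{align*}

For $k=2$ the classes are $\Bcal=\{(1,1,1)\}$ and $\Acal=\{(2,2,2)\}$, and these words are the two sides of $\chi_6$. For $k\geq3$ we have $(2,2,2)\in\Acal\cap\Bcal$, so $\Acal\cup\Bcal$ is one class. Each of the other reduced words,
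\[
(1,1,k-1),\qquad(2,k,k),\qquad(2,c,k-1)\quad(3\leq c\leq k-2),
\]
is a class by itself. The identity $J_k$ joins $(1,1,k-1)$ to $(2,2,k-1)\in\Acal$, and $\rho J_k$ joins $(2,k,k)$ to $(2,k-1,k-1)\in\Bcal$. Finally, $H_{p,k+3-p}$ joins $(2,p-2,k-1)$ to $(2,p-1,k-1)$. These last edges form a path which starts at $(2,2,k-1)$ and runs through all the remaining classes.
\end{Proof}

\noindent\textbf{The main theorem.}

\begin{theorem}\label{thm:main}
Statement $(P_n)$ holds for every $n$. Over any field, $K_1=K_2=K_3=0$, and for $n\geq4$ the following set $\Gcal_n$ gives a basis of $Q_n$:
\begin{align*}
\Gcal_4&=\{\chi_4\},\\
\Gcal_5&=\{F_3,\rho F_3,\chi_5,\rho\chi_5\},\\
\Gcal_6&=\{F_4,\rho F_4,G_3,\rho G_3,\kappa_6,\rho\kappa_6,\chi_6\},\\
\Gcal_7&=\{F_5,\rho F_5,G_4,\rho G_4,\chi_7,\rho\chi_7\},\\
\Gcal_n&=\{F_{n-2},\rho F_{n-2},G_{n-3},\rho G_{n-3},J_{n-4},\rho J_{n-4}\}\\
&\qquad\cup\{H_{p,n-p-1}:4\leq p\leq n-5\},\qquad n\geq8.
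\end{align*}
In particular, $\dim Q_n=n-2$ for $n\geq8$.
\end{theorem}
\begin{Proof}
Arities $n\leq3$ were treated above. Let $n\geq4$, and assume $(P_m)$ for $m<n$. The identities in $\Gcal_n$ hold by Lemma~\ref{lem:valid}, Proposition~\ref{prop:G} and reflection.

Consider the reduced words of a non-thin type $w$ of length $n$. If neither $w$ nor its reflection is listed in \eqref{exceptional}, they lie in one $\equiv$-class, and $\Gcal_n$ has no identity of type $w$. Otherwise, Propositions~\ref{prop:chi}--\ref{prop:corner} and their reflections show that the identities of type $w$ in $\Gcal_n$ form a spanning tree on their $\equiv$-classes. Here the types $1001$ and $001^k00$ are their own reflections, and $J_3=\chi_7$. In either case the reduced words of type $w$ are equivalent, which proves $(P_n)$.

Every other $\sim$-class of regular words of length $n$ is a single $\equiv$-class, by \eqref{nonreduced} and Lemma~\ref{lem:thin}. So $\Gcal_n$ gives a basis of $Q_n$ by Lemma~\ref{lem:forest}.
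\end{Proof}

\begin{theorem}\label{thm:generators}
The union of the sets $\Gcal_n$, $n\geq4$, is a minimal homogeneous generating set of the operadic ideal $\ker\phi$. This ideal is not finitely generated.
\end{theorem}
\begin{Proof}
Since $K_n$ is spanned by $D_n$ and $\Gcal_n$, generation follows by induction on $n$. An identity has no consequences of smaller arity. Hence the elements of arity $n$ in any homogeneous generating set must span $Q_n$. So no element of $\Gcal_n$ can be dropped, and generators are needed in every arity $n\geq4$.
\end{Proof}

\begin{remark}
The proof also decides whether two monomials have the same image under $\phi$. Replace heads and tails with $0$ until both words are reduced. The original words are equivalent exactly when the same heads and the same tails were removed, and the two reduced words are equal or share a non-thin type. Counting classes in this way gives $\dim\operatorname{im}\phi_n=19,56,151,385$ for $n=4,5,6,7$, in agreement with the values computed by machine in \cite{SY}.
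\end{remark}

\end{document}
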